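\documentclass{amsproc}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bom}{\boldsymbol{\omega}}

\numberwithin{equation}{section}

\begin{document}

\title{A note on bases of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every number field $k$ of degree $d$ and discriminant $\Delta_k$ has a basis over $\Q$ with projective height at most $Cd\,|\Delta_k|^{1/2d}$, where $C$ is an absolute constant. This determines the least height of a basis up to a factor depending only on $d$, and so settles a problem studied by Silverman and by Roy and Thunder. If $k/\Q$ is Galois, then the factor $d$ can be omitted, and $k$ has a normal basis whose elements have height at most $C|\Delta_k|^{1/2d}$. The results are unconditional.
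\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field of degree $d \ge 2$ and discriminant $\Delta_k$, and for a nonzero vector $\bom$ with coordinates in $k$ let $H(\bom)$ be its absolute projective Weil height. We ask how small $H(\bom)$ can be when the coordinates of $\bom = (\omega_1, \dots, \omega_d)$ form a basis of $k$ over $\Q$. By Hadamard's inequality every basis satisfies
\begin{equation}\label{lower}
H(\bom) \ge d^{-1/2} |\Delta_k|^{1/2d}.
\end{equation}

The problem of comparing the least height of a basis with the discriminant goes back to Silverman \cite{Sil}, and it is the subject of the paper \cite{RT} of Roy and Thunder. In its sharpest form it reads as follows.

\begin{question}\label{q1}
Is there, for each $d$, a number $B(d)$ such that every number field $k$ of degree $d$ has a basis $\bom$ over $\Q$ with
\begin{equation}\label{upper}
H(\bom) \le B(d) |\Delta_k|^{1/2d}?
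\end{equation}
\end{question}

Roy and Thunder proved \eqref{upper} for totally real fields. For imaginary quadratic fields it is a result of Ruppert \cite{Rup}, who used a theorem of Duke \cite{Duke}. More generally, \eqref{upper} can be deduced from a subconvex estimate for the Dedekind zeta-function $\zeta_k$. In this way the work of Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV} covers cubic fields, and that of Bhargava and Vemulapalli \cite[Section 6]{BV1} covers CM fields whose maximal real subfield has small discriminant. For an arbitrary field, the divisor bound and the Brauer--Siegel theorem lead to \eqref{upper} only with an extra factor $|\Delta_k|^{\epsilon}$. We show that the answer to Question \ref{q1} is positive for all number fields, and that $B(d)$ grows at most linearly.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that every number field $k$ of degree $d \ge 2$ has a basis $\bom$ over $\Q$ with
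\begin{equation}\label{main1}
H(\bom) \le C d\, |\Delta_k|^{1/2d}.
\end{equation}
The factor $d$ can be omitted if $k/\Q$ is Galois, or if $\zeta_k$ has no real zero $\beta$ with $1 - (4 \log |\Delta_k|)^{-1} \le \beta < 1$.
\end{theorem}

Suitable small linear combinations of a basis have a quotient that generates $k$. Hence Theorem \ref{thm1} contains the assertion, proposed by Ruppert \cite{Rup}, that $k$ has a generator of height $O_d\bigl(|\Delta_k|^{1/2d}\bigr)$. That assertion was proved by Vaaler and Widmer \cite{VW} for fields with a real place, and recently in general by Bhargava and Vemulapalli \cite{BV1}; see also \cite{FSW}. A generator requires only two short vectors in an ideal lattice, whereas a basis requires $d$ of them.

If $k/\Q$ is Galois one may also ask for a normal basis of small height. Bounds in terms of $d$ and $\Delta_k$ were given by Fukshansky and Jeong \cite{FJ} and improved by Autissier \cite{Aut}. Our second result has the exponent $1/2d$, which is best possible in every even degree, and a constant that does not depend on the degree.

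\begin{theorem}\label{thm2}
There is an absolute constant $C$ with the following property. If $k/\Q$ is a Galois extension of degree $d \ge 2$, then $k$ contains an element $\alpha$ such that
\begin{equation}\label{main2}
H(\alpha) \le C |\Delta_k|^{1/2d},
\end{equation}
and such that, for every subfield $k'$ of $k$, the conjugates of $\alpha$ over $k'$ form a basis of $k$ over $k'$.
\end{theorem}

Both theorems follow from the existence of a fractional ideal and a small box whose translates by the ideal cover $k \otimes \R$. We find them by averaging over ideal classes and shapes of boxes. For this we must bound the number of ideals of norm somewhat less than $|\Delta_k|^{1/2}$ in terms of the residue of $\zeta_k$, without losing a logarithm. The obstacle is that an exceptional zero can make the residue very small. By work of Stark \cite{Stark} such a zero comes from a quadratic subfield. We sieve the ideals of this subfield instead of the rational integers, and the effect of the zero then cancels.

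The constant $C$ is ineffective because we use Siegel's theorem. It is effective for fields with no quadratic subfield. We do not use the zero-free half-plane for Dedekind zeta-functions announced by Cureton and Thorner (see \cite{BV2}). Given that result, the last sentence of Theorem \ref{thm1} removes the factor $d$ from \eqref{main1} for all fields.

\section{Preliminaries}

Implied constants are absolute unless a subscript indicates otherwise. We put $D = |\Delta_k|$, so that $D \ge 3$ and $d \ll \log D$ by Minkowski's bound. Let $r$ and $s$ be the numbers of real and complex places of $k$. For an archimedean place $v$ we write $\|\ \|_v$ for the ordinary absolute value on $k_v = \R$ or $\C$, and $d_v = [k_v : \R]$. If the coordinates of $\bom$ lie in a fractional ideal $\fa$, then
\begin{equation}\label{height}
H(\bom)^d \le (N\fa)^{-1} \prod_{v | \infty} \max_i \|\omega_i\|_v^{d_v},
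\end{equation}
with equality when they generate $\fa$. For $\alpha$ in $k$ we have $H(\alpha) = H\bigl((1, \alpha)\bigr)$.

We give $k_{\R} = \prod_{v | \infty} k_v$ the product of Lebesgue measure at the real places and twice Lebesgue measure at the complex places. Then $\fa$ is a lattice in $k_{\R}$ of covolume $D^{1/2} N\fa$. Its dual with respect to the trace form is $\fa^{-1} \mathfrak{d}^{-1}$, where $\mathfrak{d}$ is the different, and $N\mathfrak{d} = D$.

For a number field $L$, let $\kappa_L$ be the residue of $\zeta_L$ at $1$, and let $A_L(x)$ be the number of nonzero integral ideals of norm at most $x$. If $h$, $R$ and $w_k$ are the class number, the regulator and the number of roots of unity of $k$, then
\begin{equation}\label{cnf}
\frac{w_k \kappa_k D^{1/2}}{hR} = 2^r (2\pi)^s \le 3^d.
\end{equation}
For $\sigma > 1$ we have the trivial bound
\begin{equation}\label{rankin}
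A_k(x) \le x^{\sigma} \zeta_k(\sigma) \le x^{\sigma} \zeta(\sigma)^d.
\end{equation}
We also use the partial Euler product
\begin{equation*}
P_L(x) = \prod_{p < x} \prod_{\fp | p} \bigl(1 - N\fp^{-1}\bigr)^{-1},
\end{equation*}
in which $p$ runs over rational primes and $\fp$ over prime ideals of $L$. If $x \ge 3/2$ and $\sigma = 1 + (3 \log x)^{-1}$, then the sums $\sum_{p < x} (p^{-1} - p^{-\sigma})$ and $\sum_{p \ge x} p^{-\sigma}$ are bounded. Therefore
\begin{equation}\label{euler}
\log P_L(x) = \log \zeta_L\bigl(1 + (3 \log x)^{-1}\bigr) + O\bigl([L : \Q]\bigr).
\end{equation}

The letter $F$ will always denote a subfield of $k$ of degree $1$ or $2$, and $q$ will denote $|\Delta_F|$. The tower formula for discriminants and Siegel's theorem give
\begin{equation}\label{siegel}
q \le D^{2/d}, \quad\text{and}\quad \kappa_F \gg_{\epsilon} q^{-\epsilon} \quad\text{for every $\epsilon > 0$}.
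\end{equation}
By Mertens' theorem we have $P_F(y) \ll (\log 2y)^2$ for $y \ge 1$, and
\begin{equation}\label{mertens}
P_F(y) \ll \Bigl(\frac{\log y}{\log w}\Bigr)^2 P_F(w) \quad\text{if}\quad 1 < w \le y.
\end{equation}

\section{A covering criterion}

For a vector $t = (t_v)_{v | \infty}$ of positive numbers we define the box
\begin{equation*}
B(t) = \bigl\{\xi \in k_{\R} : \|\xi_v\|_v \le t_v \text{ for all $v | \infty$}\bigr\}.
\end{equation*}
If $\fa$ is a fractional ideal, the \emph{size} of the pair $(\fa, t)$ is the positive number $T$ such that
\begin{equation}\label{size}
\prod_{v | \infty} t_v^{d_v} = T^d D^{1/2} N\fa.
\end{equation}
We call $(\fa, t)$ a \emph{covering pair} if $\fa + B(t) = k_{\R}$.

The next result produces a covering pair from an upper bound for $A_k(x)$. It combines two known devices. One is the use of Poisson summation to bound a covering radius, as in Banaszczyk \cite{Ban}. The other is Hecke's unfolding of an average over ideal classes and units, which is also the starting point of \cite{ELMV} and of \cite[Section 6]{BV1}.

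\begin{theorem}\label{cover}
Let $M \ge 1$, and assume that
\begin{equation}\label{hyp}
A_k(x) \le M \kappa_k x \Bigl\{1 + \bigl(D^{1/2}/x\bigr)^{1/d}\Bigr\} \quad\text{for all $x > 0$}.
\end{equation}
Then $k$ has a covering pair of size $T \ll M^{1/(d-1)}$.
\end{theorem}

\begin{proof}
On each of $\R$ and $\C$ we fix a smooth function with integral $1$ and support in the unit ball. Let $\varphi$ be the product of these functions over the archimedean places of $k$, and let $\widehat{\varphi}$ be its Fourier transform with respect to the trace form. For $u$ in $\R^{r+s}$ and invertible $\eta$ in $k_{\R}$ put
\begin{equation*}
\Psi(u) = \prod_{v | \infty} \min\{1, e^{-2u_v}\}, \quad\text{and}\quad \ell(\eta) = \bigl(d_v \log \|\eta_v\|_v\bigr)_{v | \infty}.
\end{equation*}
Then $\widehat{\varphi}(0) = 1$, and there is an absolute constant $c_1 \ge 1$ such that $|\widehat{\varphi}(\eta)| \le c_1^d \Psi(\ell(\eta))$.

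Let $(\fa, t)$ have size $T \ge 1$, and let $\fb = \fa^{-1} \mathfrak{d}^{-1}$. For every $\xi$ in $k_{\R}$ the Poisson formula gives
\begin{equation}\label{poisson}
\sum_{\alpha \in \fa} \varphi\bigl(t^{-1}(\alpha - \xi)\bigr) = T^d \sum_{\beta \in \fb} \widehat{\varphi}(t\beta) e^{-2\pi i \Tr(\beta \xi)}.
\end{equation}
We write $u = \ell(t)$ and
\begin{equation*}
\Theta(\fb, u) = \sum_{0 \ne \beta \in \fb} \Psi\bigl(u + \ell(\beta)\bigr).
\end{equation*}
If $\Theta(\fb, u) < c_1^{-d}$, then the right side of \eqref{poisson} never vanishes, and so $(\fa, t)$ is a covering pair.

For $y > 0$ let $E(y)$ be the hyperplane $\sum_v u_v = \log y$ in $\R^{r+s}$. We give it Lebesgue measure in any $r + s - 1$ of the coordinates, and mass $1$ if it is a point. Put $X = D^{1/2} T^{-d}$. Then \eqref{size} states that $u$ lies in $E\bigl(1/(X N\fb)\bigr)$. The function $\Theta(\fb, u)$ is invariant under translation of $u$ by the lattice $\ell(O_k^{\times})$, which has covolume $R$. We let $\fb$ run through representatives of the ideal classes, and $u$ through a fundamental domain for this lattice in $E\bigl(1/(X N\fb)\bigr)$. This is a space of total measure $hR$. Every nonzero integral ideal $\fc$ has the form $\beta \fb^{-1}$ for exactly one representative $\fb$, with $\beta \in \fb$ determined up to a unit. Hence the mean value of $\Theta$ is
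\begin{equation}\label{mean}
\frac{w_k}{hR} \sum_{\fc} W(N\fc/X), \quad\text{where}\quad W(y) = \int_{E(y)} \Psi(u)\, du.
\end{equation}

As $\Psi$ is nonincreasing in each variable, $W$ is nonincreasing. For $\frac12 \le \theta \le 1$ we have
\begin{equation}\label{mellin}
\int_0^{\infty} W(y) y^{\theta - 1}\, dy = \Bigl(\frac{1}{\theta} + \frac{1}{2 - \theta}\Bigr)^{r+s} \le 3^d.
\end{equation}
For $\lambda > 0$ let $y_{\lambda}$ be the length of the interval on which $W > \lambda$. Then
\begin{equation*}
\sum_{\fc} W(N\fc/X) \le \int_0^{\infty} A_k(X y_{\lambda})\, d\lambda, \quad\text{and}\quad
\int_0^{\infty} y_{\lambda}^{\theta}\, d\lambda = \theta \int_0^{\infty} W(y) y^{\theta - 1}\, dy.
\end{equation*}
We insert \eqref{hyp} and use \eqref{mellin} with $\theta = 1$ and $\theta = 1 - 1/d$. This gives
\begin{equation*}
\sum_{\fc} W(N\fc/X) \le 3^d M \kappa_k D^{1/2} \bigl(T^{-d} + T^{1-d}\bigr).
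\end{equation*}
By \eqref{cnf} the mean value \eqref{mean} is at most $2 \cdot 9^d M T^{1-d}$. Thus the proportion of pairs of size $T$ that are not covering pairs is at most
\begin{equation}\label{proportion}
2 (9c_1)^d M T^{1-d}.
\end{equation}
This is less than $1$ for $T = (18 c_1)^2 M^{1/(d-1)}$.
\end{proof}

\section{Application of Burgess's inequality and the sieve}

We need two standard results. The first is the inequality of Burgess \cite{Bur}: if $\chi$ is a primitive Dirichlet character of modulus $q > 1$, then
\begin{equation}\label{burgess}
\sum_{a \le y} \chi(a) \ll_{\epsilon} y^{1/2} q^{3/16 + \epsilon}.
\end{equation}
The second is the upper bound sieve of dimension $2$, which is contained in \cite[Fundamental Lemma 6.3]{IK}. Let $(a_n)$ be a finite sequence of nonnegative numbers. Suppose that $\sum_{m | n} a_n = \nu(m) Y + r_m$ for squarefree $m$, where $Y > 0$, and $\nu$ is multiplicative with $(1 - 1/p)^2 \le 1 - \nu(p) \le 1$. Then for $w > 1$ the sum of $a_n$ over those $n$ with no prime factor less than $w$ is
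\begin{equation}\label{sieve}
\ll Y \prod_{p < w} \bigl(1 - \nu(p)\bigr) + \sum_{m \le w} \mu(m)^2 |r_m|.
\end{equation}

Let $\Phi_F(y, w)$ be the number of integral ideals of $F$ whose norm is at most $y$ and has no prime factor less than $w$.

\begin{lemma}\label{rough}
If $y \ge q^{2/5}$ and $1 < w \le y$, then
\begin{equation*}
\Phi_F(y, w) \ll \frac{\kappa_F\, y}{P_F(w)}.
\end{equation*}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{count}
A_F(x) = \kappa_F x + O\bigl(q^{0.13} x^{2/3}\bigr) \quad\text{for all $x > 0$}.
\end{equation}
This is clear if $F = \Q$. Otherwise let $\chi$ be the quadratic character of $F$, so that $\kappa_F = L(1, \chi)$, and put $Q = q^{0.195}$. For $U > 0$ we have
\begin{equation*}
A_F(x) = \sum_{a \le U} \chi(a) \lfloor x/a \rfloor + \sum_{b \le x/U} \ \sum_{U < a \le x/b} \chi(a).
\end{equation*}
By \eqref{burgess} the double sum is $O(Q x U^{-1/2})$, and partial summation shows that $\sum_{a > U} \chi(a)/a \ll Q U^{-1/2}$. Therefore $A_F(x) = \kappa_F x + O(U + Q x U^{-1/2})$, and the choice $U = (Qx)^{2/3}$ gives \eqref{count}.

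For $n \le y$ let $a_n$ be the number of integral ideals of $F$ of norm $n$. At most two prime ideals of $F$ lie over each rational prime. By inclusion and exclusion, if $m$ is a product of $j$ distinct primes, then $\sum_{m | n} a_n$ is a sum of at most $3^j \ll m$ terms of the form $\pm A_F(y/N\fc)$. As $q \le y^{5/2}$, we find from \eqref{count} that the hypotheses of the sieve hold with
\begin{equation*}
Y = \kappa_F y, \qquad 1 - \nu(p) = \prod_{\fp | p} \bigl(1 - N\fp^{-1}\bigr), \qquad r_m \ll m\, y^{119/120}.
\end{equation*}
We apply \eqref{sieve} with $w_1 = \min\{w, y^{1/1000}\}$ in place of $w$, and get
\begin{equation*}
\Phi_F(y, w) \le \Phi_F(y, w_1) \ll \frac{\kappa_F\, y}{P_F(w_1)} + y^{199/200}.
\end{equation*}
Here $P_F(w) \ll P_F(w_1)$ by \eqref{mertens}, and $y^{-1/200} \ll \kappa_F/P_F(w)$ by \eqref{siegel}. The lemma follows.
\end{proof}

We now pass from $F$ to $k$. The decomposition in the next proof is that of Erd\H{o}s \cite{Erd}, as developed by Wolke \cite{Wol} and Shiu \cite{Shiu} for sums of multiplicative functions. We choose the parameters so that the loss is only exponential in $d$.

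\begin{theorem}\label{relative}
Let $F$ be any subfield of $k$ of degree at most $2$. If $x \ge D^{9/20}$, then
\begin{equation}\label{rel}
A_k(x) \le e^{O(d)} \kappa_F\, x\, \frac{P_k(x)}{P_F(x)}.
\end{equation}
\end{theorem}

\begin{proof}
Put $y_0 = x^{16/(9d)}$ and $z = x/y_0$. Using \eqref{siegel} and $d \ge 2$ we have
\begin{equation}\label{param}
q^{2/5} \le y_0, \qquad x^{1/d} \le y_0 \le x^{2/d}, \qquad x^{1/9} \le z < x.
\end{equation}
Let $\fa$ be an integral ideal of $k$ with $N\fa \le x$. Write $\fa = \fp_1 \fp_2 \cdots \fp_n$, where the prime ideal $\fp_i$ lies over $p_i$ and $p_1 \le p_2 \le \dots \le p_n$. Let $\fc = \fp_1 \cdots \fp_i$ be the longest initial product with $N\fc \le z$, and write $\fa = \fc \fe$. If $i < n$, we define the \emph{index} of $\fa$ to be the least integer $j \ge 0$ such that $p_{i+1} \ge x^{1/(j+1)}$. If $i = n$, the index is $0$.

We fix $\fc$ and the index $j$, and count the possible ideals $\fe$. No prime factor of $N\fe$ is less than $x^{1/(j+1)}$. If $i < n$, then $N(\fc \fp_{i+1}) > z$, and so $N(\fe \fp_{i+1}^{-1}) < y_0 \le x^{2/d}$. In all cases, therefore, $\fe$ is a product of at most $J = 1 + 2(j+1)/d$ prime ideals. At most $d$ primes of $k$ lie over a prime of $F$. Removing one prime at a time, we see that at most $d^J \le d e^{j+1}$ such products have a given relative norm in $F$. This relative norm is counted by $\Phi_F(x/N\fc, w)$, where $w = x^{1/(d+j+1)}$. Since $x/N\fc \ge y_0$, the inequalities \eqref{param} show that Lemma \ref{rough} applies. With \eqref{mertens} we conclude that the number of ideals $\fe$ is
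\begin{equation}\label{fixedc}
\ll d e^j (d + j + 1)^2 \frac{\kappa_F\, x}{P_F(x)\, N\fc}.
\end{equation}

The sum of $1/N\fc$ over all $\fc$ with $N\fc \le z$ is at most $P_k(x)$. Hence the number of ideals $\fa$ of index $j < 18d$ is bounded by the right side of \eqref{rel}.

If $j \ge 18d$, then $p_{i+1} < x^{1/j}$ and $N\fp_{i+1} < x^{d/j} \le x^{1/18}$. It follows that
\begin{equation}\label{smooth}
N\fc > x^{1/18}, \quad\text{and all prime factors of $N\fc$ are less than $x^{1/j}$}.
\end{equation}
Suppose first that $18d \le j \le (\log x)/108$, and put $\delta = 36j/\log x \le \frac13$. Summing over the ideals that satisfy \eqref{smooth}, we have
\begin{equation*}
\sum_{\fc} \frac{1}{N\fc} \le x^{-\delta/18} \sum_{\fc} N\fc^{\delta - 1}
\le e^{-2j} \prod_{p < x^{1/j}} \prod_{\fp | p} \bigl(1 - N\fp^{\delta - 1}\bigr)^{-1}.
\end{equation*}
In the logarithm of this product, the powers of prime ideals whose norm is not a prime contribute $O(d)$. So the logarithm is at most
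\begin{equation*}
\log P_k(x) + d \sum_{p < x^{1/j}} \frac{p^{\delta} - 1}{p} + O(d).
\end{equation*}
In the last sum $\delta \log p \le 36$, so that $p^{\delta} - 1 \ll \delta \log p$, and the sum is $O(1)$. Thus $\sum_{\fc} 1/N\fc \le e^{-2j + O(d)} P_k(x)$. We combine this with \eqref{fixedc} and sum over $j$. Again the total is bounded by the right side of \eqref{rel}.

For the remaining indices, \eqref{smooth} shows that $N\fc > x^{1/18}$ and that all prime factors of $N\fc$ are less than $e^{108}$. By \eqref{rankin} with $\sigma = 1.01$, the number of these ideals $\fa$ is at most
\begin{equation*}
\sum_{\fc} A_k(x/N\fc) \le \zeta(1.01)^d\, x^{1.01 - 1/36} \prod_{p < e^{108}} \bigl(1 - p^{-1/2}\bigr)^{-d} \le e^{O(d)} x^{0.99}.
\end{equation*}
As $\kappa_F/P_F(x) \gg x^{-0.01}$ by \eqref{siegel}, the proof is complete.
\end{proof}

\section{Application of Stark's theorems}

It remains to choose $F$ so that the right side of \eqref{rel} can be compared with $\kappa_k x$. We use three results of Stark \cite[Lemma 3, Lemma 8 and Theorem 3]{Stark}.
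\begin{itemize}
\item[(i)] The function $\zeta_k$ has at most one zero $\beta$ with $|1 - \beta| \le (4 \log D)^{-1}$. If it exists, it is real and simple. We call it the \emph{exceptional zero}.
\item[(ii)] If the exceptional zero satisfies $1 - \beta \le (4\, d! \log D)^{-1}$, then $k$ has a quadratic subfield $F$ with $\zeta_F(\beta) = 0$.
\item[(iii)] If $k/\Q$ is Galois and $\beta$ is a simple zero of $\zeta_k$ in $(0, 1)$, then $k$ has a quadratic subfield $F$ with $\zeta_F(\beta) = 0$.
\end{itemize}
We set $g = 1$ if $k/\Q$ is Galois or there is no exceptional zero, and $g = d!$ otherwise. We also write $\sigma_0 = 1 + (\log D)^{-1}$, so that $\sigma_0 < 2$.

\begin{lemma}\label{residue}
There is a subfield $F$ of $k$, of degree at most $2$, such that
\begin{equation}\label{res}
\kappa_F \frac{\zeta_k(\sigma)}{\zeta_F(\sigma)} \ll g \kappa_k \quad\text{for}\quad 1 < \sigma \le \sigma_0.
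\end{equation}
\end{lemma}

\begin{proof}
If there is an exceptional zero, and it is a zero of the zeta-function of a quadratic subfield, let $F$ be that subfield. Otherwise let $F = \Q$.

For $L = k$ or $F$ put $f_L(\sigma) = (\sigma - 1) \zeta_L(\sigma)$, so that $f_L(1) = \kappa_L$. The Hadamard factorization and the bound $d \ll \log D$ give
\begin{equation}\label{hadamard}
\frac{f_L'}{f_L}(\sigma) = \sum_{\rho} \re \frac{1}{\sigma - \rho} + O(\log D) \quad\text{for}\quad 1 \le \sigma \le 2.
\end{equation}
Here $\rho$ runs over the nontrivial zeros of $\zeta_L$, and every term of the sum is positive. Since $\zeta_k'(\sigma_0) < 0$, the left side for $L = k$ and $\sigma = \sigma_0$ is less than $\log D$. Hence the corresponding sum is $O(\log D)$.

Let $1 \le \sigma \le \sigma_0$, and let $\rho$ be a nontrivial zero of $\zeta_k$ that is not exceptional. Then $|\sigma - \rho| \ge (4 \log D)^{-1}$, so that $|\sigma_0 - \rho| \le 5 |\sigma - \rho|$ and
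\begin{equation*}
\re \frac{1}{\sigma - \rho} \le 25 \re \frac{1}{\sigma_0 - \rho}.
\end{equation*}
These zeros therefore contribute $O(\log D)$ to \eqref{hadamard}.

If there is no exceptional zero, or if $F$ is quadratic, it follows that
\begin{equation}\label{logder}
\frac{f_k'}{f_k}(\sigma) - \frac{f_F'}{f_F}(\sigma) \le c_2 \log D \quad\text{for}\quad 1 \le \sigma \le \sigma_0,
\end{equation}
with an absolute constant $c_2$. Indeed, when $F$ is quadratic the term $1/(\sigma - \beta)$ occurs for both fields and cancels. Integrating \eqref{logder} from $1$ to $\sigma$ gives \eqref{res}.

In the remaining case $g = d!$ by (iii), and $1 - \beta > (4\, d! \log D)^{-1}$ by (ii). Now \eqref{logder} holds with $1/(\sigma - \beta)$ added on the right. The integral of this term over $[1, \sigma_0]$ is at most $\log(1 + 4\, d!)$, and \eqref{res} follows again.
\end{proof}

\begin{theorem}\label{exists}
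The inequality \eqref{hyp} holds with $M = e^{O(d)} g$. Consequently $k$ has a covering pair of size $T \ll d$, and of size $T \ll 1$ if $g = 1$.
\end{theorem}

\begin{proof}
Let $F$ be the field given by Lemma \ref{residue}. If $x \ge D^{9/20}$, then $\sigma = 1 + (3 \log x)^{-1}$ is at most $\sigma_0$. From Theorem \ref{relative}, \eqref{euler} and \eqref{res} we get
\begin{equation*}
A_k(x) \le e^{O(d)} \kappa_F\, x\, \frac{\zeta_k(\sigma)}{\zeta_F(\sigma)} \le e^{O(d)} g \kappa_k x.
\end{equation*}
If $0 < x < D^{9/20}$, then \eqref{rankin} and \eqref{res} give
\begin{equation*}
A_k(x) \le e x\, \zeta_k(\sigma_0) \ll g \kappa_k x\, \frac{\zeta_F(\sigma_0)}{\kappa_F}.
\end{equation*}
We have $\zeta_F(\sigma_0) \ll (\log D)^2 \ll d^2 D^{1/(40d)}$, and $\kappa_F^{-1} \ll q^{1/80} \le D^{1/(40d)}$ by \eqref{siegel}. In this range $D^{1/(20d)} \le (D^{1/2}/x)^{1/d}$, and so \eqref{hyp} is proved. The second assertion follows from Theorem \ref{cover}, because $d! \le d^{d-1}$.
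\end{proof}

By \eqref{proportion}, the proportion of pairs of size $T$ that fail to cover is $O_d(T^{1-d})$, uniformly in $k$. So in each fixed degree there is no escape of mass for the ideal lattices of maximal orders. For quadratic and cubic fields, and for totally real fields of prime degree, this is part of the equidistribution theorems in \cite{Duke}, \cite{ELMV} and \cite{OAI}.

\section{Proof of Theorem \ref{thm1}}

Let $(\fa, t)$ be the covering pair of size $T$ given by Theorem \ref{exists}. We use the classical argument that bounds the last successive minimum by twice the covering radius. Let $\Lambda$ be the subgroup of $\fa$ generated by $\fa \cap B(2t)$. The sets
\begin{equation*}
\Lambda + B(t) \quad\text{and}\quad (\fa \setminus \Lambda) + B(t)
\end{equation*}
are closed, and their union is $k_{\R}$. They are disjoint, because two elements of $\fa$ whose boxes meet differ by an element of $\fa \cap B(2t)$. As $k_{\R}$ is connected, we have $\Lambda = \fa$.

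Hence $\fa \cap B(2t)$ contains a basis $\bom$ of $k$ over $\Q$. By \eqref{height} and \eqref{size},
\begin{equation*}
H(\bom)^d \le (N\fa)^{-1} \prod_{v | \infty} (2t_v)^{d_v} = (2T)^d D^{1/2}.
\end{equation*}
Both assertions of Theorem \ref{thm1} now follow from the bounds for $T$.

\section{Proof of Theorem \ref{thm2}}

Here $g = 1$, so there is a covering pair $(\fa, t)$ of size $T \ll 1$. As in the construction of Vaaler and Widmer \cite[Section 3]{VW}, we produce an element that is large at only one archimedean place. The covering property also lets us prescribe its argument at that place.

We regard $k$ as a subfield of $\C$, and write $v_0$ for the corresponding place. Put $z = 2d$ if $v_0$ is real, and $z = (1 + i)d$ if $v_0$ is complex. There is an element $\beta$ of $\fa$ with $\|\beta - 2t_v\|_v \le t_v$ for all $v | \infty$, and then
\begin{equation*}
t_v \le \|\beta\|_v \le 3t_v.
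\end{equation*}
There is also an element $\gamma$ of $\fa$ with $|\gamma - z\beta| \le t_{v_0}$, and with $\|\gamma\|_v \le t_v$ at the other archimedean places. The quotient $\alpha = \gamma/\beta$ satisfies
\begin{equation}\label{dominant}
|\alpha - z| \le 1, \quad\text{and}\quad \|\alpha\|_v \le 1 \quad\text{if $v | \infty$ and $v \ne v_0$}.
\end{equation}
We apply \eqref{height} to the vector $(\beta, \gamma)$ and obtain
\begin{equation*}
H(\alpha) \le 3 (2d + 1)^{2/d}\, T D^{1/2d} \le 15\, T D^{1/2d}.
\end{equation*}
This is the bound \eqref{main2}.

Let $k'$ be a subfield of $k$ and let $G = \Aut(k/k')$. The conjugates of $\alpha$ over $k'$ form a basis if the matrix
\begin{equation}\label{matrix}
\bigl(\sigma^{-1} \tau(\alpha)\bigr)_{\sigma, \tau \in G} = \sum_{\rho \in G} \rho(\alpha) \Pi_{\rho}
\end{equation}
is nonsingular. Here $\Pi_{\rho}$ is the permutation matrix with entries $1$ in the positions $(\sigma, \sigma\rho)$. If $v_0$ is complex and complex conjugation $c$ belongs to $G$, put $Z = zI + \overline{z}\, \Pi_c$. In all other cases put $Z = zI$. By \eqref{dominant}, the matrix \eqref{matrix} differs from $Z$ by a matrix of operator norm at most $d$. But $Z$ is a normal matrix, and its eigenvalues are $z \pm \overline{z}$ in the first case and $z$ in the others. They all have absolute value greater than $d$. Therefore \eqref{matrix} is nonsingular, and Theorem \ref{thm2} is proved.

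\section{The fields $L(\sqrt{p})$}

By \eqref{lower}, the power of the discriminant in Theorem \ref{thm1} is correct for every field. To see that the exponent in Theorem \ref{thm2} cannot be lowered in any even degree, we use a special case of Silverman's inequality \cite{Sil}, as Widmer \cite{Wid} does for generators.

Let $L/\Q$ be a Galois extension of degree $n$, and let $p \equiv 1 \pmod 4$ be a prime that does not divide $\Delta_L$. Then $k = L(\sqrt{p})$ is Galois over $\Q$, of degree $d = 2n$, and $|\Delta_k| = \Delta_L^2\, p^n$.

\begin{lemma}\label{sharp}
If $\alpha$ belongs to $k$ but not to $L$, then
\begin{equation*}
H(\alpha) \ge 2^{-1/2} p^{1/4} = 2^{-1/2} |\Delta_L|^{-1/d} |\Delta_k|^{1/2d}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\tau$ be the nontrivial automorphism of $k/L$. Let $v$ be a place of $k$ over $p$, and let $\|\ \|_v$ extend the usual $p$-adic absolute value. The inertia group at $v$ is $\{1, \tau\}$. Considering whichever of $\alpha$ and $\alpha^{-1}$ is integral at $v$, we get
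\begin{equation*}
\|\alpha - \tau(\alpha)\|_v \le p^{-1/2} \max\{1, \|\alpha\|_v\} \max\{1, \|\tau(\alpha)\|_v\}.
\end{equation*}
The same inequality holds with $p^{-1/2}$ replaced by $1$ at the other finite places, and by $2$ at the archimedean places. The product formula for $\alpha - \tau(\alpha)$ now gives $1 \le 2 p^{-1/2} H(\alpha)^2$.
\end{proof}

An element of a normal basis of $k/\Q$ cannot lie in $L$. Fixing $L$ and letting $p$ grow, we conclude from Lemma \ref{sharp} that \eqref{main2} is sharp for these fields, apart from the value of the constant.

\begin{thebibliography}{99}

\bibitem{Aut} P.~Autissier, \emph{Th\'eor\`eme de la base normale effectif}, preprint, 2026, arXiv:2601.14856.

\bibitem{Ban} W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem{BV1} M.~Bhargava and S.~Vemulapalli, \emph{The existence of small defining polynomials for number fields}, preprint, 2026, arXiv:2610.20600.

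\bibitem{BV2} M.~Bhargava and S.~Vemulapalli, \emph{The existence of small defining polynomials for number fields, II}, preprint, 2026, arXiv:2611.09031.

\bibitem{Bur} D.~A.~Burgess, \emph{On character sums and $L$-series. II}, Proc. London Math. Soc. (3) \textbf{13} (1963), 524--536.

\bibitem{Duke} W.~Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem{ELMV} M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel, and A.~Venkatesh, \emph{Distribution of periodic torus orbits and Duke's theorem for cubic fields}, Ann. of Math. (2) \textbf{173} (2011), 815--885.

\bibitem{Erd} P.~Erd\H{o}s, \emph{On the sum $\sum_{k=1}^x d(f(k))$}, J. London Math. Soc. \textbf{27} (1952), 7--15.

\bibitem{FSW} C.~Frei, E.~Sofos, and M.~Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, preprint, 2026, arXiv:2610.18491.

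\bibitem{FJ} L.~Fukshansky and S.~Jeong, \emph{Normal bases of small height in Galois number fields}, preprint, 2026, arXiv:2601.04437.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{OAI} OpenAI, \emph{Equidistribution of prime-degree torus packets with arbitrary local type}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{RT} D.~Roy and J.~L.~Thunder, \emph{Bases of number fields with small height}, Rocky Mountain J. Math. \textbf{26} (1996), 1089--1098.

\bibitem{Rup} W.~Ruppert, \emph{Small generators of number fields}, Manuscripta Math. \textbf{96} (1998), 17--22.

\bibitem{Shiu} P.~Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{Sil} J.~H.~Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.

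\bibitem{Stark} H.~M.~Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. \textbf{23} (1974), 135--152.

\bibitem{VW} J.~D.~Vaaler and M.~Widmer, \emph{A note on generators of number fields}, Diophantine methods, lattices, and arithmetic theory of quadratic forms, Contemp. Math., vol.~587, Amer. Math. Soc., Providence, RI, 2013, pp.~201--211.

\bibitem{Wid} M.~Widmer, \emph{Small generators of abelian number fields}, Forum Math. \textbf{37} (2025), 629--636.

\bibitem{Wol} D.~Wolke, \emph{Multiplikative Funktionen auf schnell wachsenden Folgen}, J. Reine Angew. Math. \textbf{251} (1971), 54--67.

\end{thebibliography}

\end{document}
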